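\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathsf X}
\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
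\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A stability criterion for persistently damped transport\\ on networks with arbitrary transmission matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ transport equations on circles, coupled at a common point by a matrix $M$, with a damping modulated by persistently exciting signals. Chitour, Mazanti and Sigalotti proved uniform exponential stability when $\abs{M}_{\ell^1}\le1$, no entry of $M$ vanishes, and two lengths are incommensurable. For rationally independent lengths and \emph{every} real matrix $M$, we give a necessary and sufficient condition for this conclusion to hold for all damping profiles. A second criterion covers arbitrary lengths and dissipative matrices, including orthogonal ones. An example shows that the conditions are no longer sufficient when both independence and dissipativity are dropped. In a setting containing the original one, we also find the optimal order of the decay rate. The proof combines an observability inequality for difference operators with a convexity argument in an extremal norm.
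\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge1$ circles of lengths $L_1,\dots,L_N>0$ meet at one point, and let $u=(u_1,\dots,u_N)$ solve
\begin{equation}\label{Syst}
\left\{
\begin{aligned}
&\partial_tu_i(t,x)+\partial_xu_i(t,x)+\alpha_i(t)\chi_i(x)u_i(t,x)=0, &\quad& t\ge0,\ x\in[0,L_i],\ 1\le i\le N,\\
&u_i(t,0)=\sum_{j=1}^Nm_{ij}u_j(t,L_j), && t\ge0,\ 1\le i\le N.
\end{aligned}
\right.
\end{equation}
The real matrix $M=(m_{ij})$ is the \emph{transmission matrix}. The circles indexed by $\D=\{1,\dots,N_d\}$ are damped: for them $\chi_i$ is a \emph{profile}, that is, a nonnegative and nonzero element of $L^\infty(0,L_i)$. On the other circles, indexed by $\U=\{N_d+1,\dots,N\}$, we have $\chi_i=0$. We write $\norm{u(t)}_p=\sum_i\norm{u_i(t)}_{L^p(0,L_i)}$.

\begin{defi}
For $T\ge\mu>0$, the class $\mathcal G(T,\mu)$ of \emph{persistently exciting signals} consists of those $\alpha\in L^\infty(\R,[0,1])$ whose integral over each interval of length $T$ is at least $\mu$. System~\eqref{Syst} is \emph{persistently stable} if, for all profiles and all $T\ge\mu>0$, there are $C,\gamma>0$ such that
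\begin{equation}\label{UES}
\norm{u(t)}_p\le Ce^{-\gamma t}\norm{u(0)}_p,\qquad t\ge0,
\end{equation}
for all $p\in[1,+\infty]$, all signals $\alpha_i\in\mathcal G(T,\mu)$ and all solutions.
\end{defi}

The system was introduced by Chitour, Mazanti and Sigalotti \cite{CMS17}. Their main theorem gives \eqref{UES}, for profiles that are characteristic functions of intervals, when $N_d\ge1$, $\abs{M}_{\ell^1}\le1$, all $m_{ij}$ are nonzero, and some ratio $L_i/L_j$ is irrational. The proof bounds absolute values path by path. It therefore cannot use cancellations between paths, which are essential already for orthogonal matrices.

Later work treats other kinds of time dependence. In \cite{CMS16}, stability is expressed through the asymptotic growth of the coefficients of an explicit formula, and the Hale--Silkowski criterion is extended to arbitrary switching. Strictly dissipative time-varying couplings are studied in \cite{BFLP}, periodic coefficients in \cite{BFP}, and autonomous positive networks in \cite{EM}. For abstract dissipative systems, \cite{HST} derives stability under persistent excitation from an observability inequality, which has to be proved in each case. To our knowledge, \cite{CMS17} remains the best result on \eqref{Syst} when the decay has to come from the intermittent damping.

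Our criterion uses the \emph{graph} of $M$, which has an arc $j\to i$ when $m_{ij}\ne0$. A \emph{component} is a strongly connected component. A \emph{cycle} is a simple closed walk, possibly a loop, and it is \emph{lossless} if the product of the entries of $M$ along it is $\pm1$. The \emph{length} of a walk $(v_0,\dots,v_r)$, $r\ge0$, is $L_{v_0}+\dots+L_{v_{r-1}}$. An \emph{attenuation} is a family $\xi$ of functions $\xi_i:\R\to[0,1]$ with $\xi_i\equiv1$ for $i\in\U$. We set
\begin{equation}\label{DefG}
G^\xi_{ij}(t,s)=\sum_{v}\ \prod_{k=0}^{r-1}m_{v_{k+1}v_k}\,\xi_{v_k}(s+L_{v_0}+\dots+L_{v_{k-1}}),
\end{equation}
where the sum runs over the finitely many walks from $j$ to $i$ of length $t-s$. This is the amplitude with which a unit pulse, entering circle $j$ at time $s$, enters circle $i$ at time $t$. Consider the following conditions.
\begin{enumerate}[label=(H\arabic*),leftmargin=1.5cm]
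\item $\abs{G^\xi_{jj}(t,s)}\le1$ for all $j\in\D$, all $t\ge s$ and all attenuations $\xi$.
\item The autonomous system formed by the undamped circles alone, with transmission matrix $M_\U=(m_{ij})_{i,j\in\U}$, is exponentially stable in $L^2$. (This is void if $\U=\emptyset$.)
\item No component of the graph is a lossless cycle.
\end{enumerate}
Our main result is the following.

\begin{theo}\label{Main}
Let $M$ be any real matrix and let $L_1,\dots,L_N$ be rationally independent. Then \eqref{Syst} is persistently stable if and only if \textup{(H1)}, \textup{(H2)} and \textup{(H3)} hold.
\end{theo}

For such lengths, (H1) is a countable family of polynomial inequalities in the entries of $M$, since it suffices to test attenuations with values in $\{0,1\}$. It asks for no decay and for no energy estimate. Let $\rho$ denote the spectral radius, and put
\[
\rho_0(M)=\max_{\theta\in\R^N}\rho\bigl(M\diag(e^{\ii\theta_j})\bigr),\qquad
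\rho_2(M)=\inf_{D>0\text{ diagonal}}\abs{DMD^{-1}}_{\ell^2}.
\]
By the Hale--Silkowski criterion \cite[Chapter 9, Theorem 6.1]{HV}, an undamped network with independent lengths and matrix $A$ is exponentially stable if and only if $\rho_0(A)<1$. So (H2) then reads $\rho_0(M_\U)<1$. In two cases (H1) also takes a spectral form.

\begin{coro}\label{Coro}
Let the lengths be rationally independent, and suppose that $N_d=1$ or $N\le5$. Then \eqref{Syst} is persistently stable if and only if $\rho_0(M)\le1$, $\rho_0(M_\U)<1$ and \textup{(H3)} holds.
\end{coro}

For general lengths, (H3) is replaced by a condition on $\Delta(\omega)=\det\bigl(\id-M\diag(e^{-\ii\omega L_j})\bigr)$.
\begin{enumerate}[label=(H3$'$),leftmargin=1.5cm]
\item There are no $\omega_0\in\R$ and $\nu>0$ such that $\Delta$ vanishes on all of $\omega_0+\nu\Z$.
\end{enumerate}

\begin{theo}\label{Diss}
Let the lengths be arbitrary and let $\rho_2(M)\le1$. Then \eqref{Syst} is persistently stable if and only if \textup{(H2)} and \textup{(H3$'$)} hold.
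\end{theo}

With $M^+=(\abs{m_{ij}})$, one has $\rho_2(M)\le\rho(M^+)\le\abs{M}_{\ell^1}$ \cite[Section 3]{CBA}. Hence Theorem~\ref{Diss} covers the matrices of \cite{CMS17} as well as all orthogonal matrices. The next result contains the theorem of \cite{CMS17} and makes it quantitative.

\begin{theo}\label{Rate}
Suppose that $\rho(M^+)\le1$, that the graph is strongly connected and has two cycles of incommensurable lengths, and that each profile is bounded below by a positive constant on some interval. Then there are $C,\gamma>0$ such that, for all $p\in[1,+\infty]$, all signals $\alpha_i\in L^\infty(\R,[0,1])$ and all solutions,
\[
\norm{u(t)}_p\le C\exp\Bigl(-\gamma\sum_{i\in\D}\int_0^t\alpha_i(s)\,ds\Bigr)\norm{u(0)}_p,\qquad t\ge0.
\]
If moreover $N_d\ge1$ and $M$ is left stochastic, the best uniform decay rate over $\mathcal G(T,\mu)$ lies between $c_1\mu/T$ and $c_2\mu/T$, with $c_1,c_2>0$ independent of $T$ and $\mu$.
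\end{theo}

One would like (H1), (H2) and (H3$'$) to characterize persistent stability for all matrices and all lengths. This is false, as Example~\ref{Counter} shows, and we leave open the characterization when the lengths are rationally dependent and $\rho_2(M)>1$. Our necessity statements concern stability for all profiles and all $(T,\mu)$, and not for one fixed choice.

From \cite{CMS17,CMS16} we take the reduction to the decay of coefficients. From \cite{CMS17} we also take the idea of treating a boundary region and a central region of the lattice separately. Two further tools replace the estimates along paths. The first is an observability inequality in the spirit of the Logvinenko--Sereda theorem (see \cite{Kov}). Its proof draws on Zygmund's treatment of lacunary series \cite[Chapter V]{Zyg}, on Haraux's removal of frequencies \cite{Har}, and on limit arguments of Beurling \cite{Beu} and Sj\"ostrand \cite{Sjo}. The second is an extremal norm, built as in \cite{RS}, which stands in for the missing energy.

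Section~\ref{SecPrel} contains the reduction to coefficients, two examples and the necessity of the hypotheses. The observability inequality is proved in Section~\ref{SecObs} and Theorem~\ref{Main} in Section~\ref{SecMain}. Section~\ref{SecDiss} proves the other results, and the appendix contains a lemma on power series.

\section{Notations, definitions and preliminary facts}\label{SecPrel}

We write $L_{\min}$ and $L_{\max}$ for the extreme lengths, $L(\n)=\sum_in_iL_i$, $\Gamma=L(\Z^N)$ and $\Gamma_+=L(\N^N)$, where $0\in\N$. The set $\Gamma_+\cap[0,t]$ has $O((1+t)^N)$ elements. The characteristic function of $E$ is $1_E$, the unit circle is $\mathbb T$, and $S_\sigma y(t)=y(t-\sigma)$. The spaces $\ell^2$ and $\ell^\infty$ refer to the counting measure, even on uncountable sets.

\subsection{Solutions and their coefficients}

A \emph{site} is a pair $(i,t)\in\llbracket1,N\rrbracket\times\R$. A \emph{kernel} is a matrix indexed by sites, whose entries $A_{ij}(t,s)=A((i,t),(j,s))$ vanish unless $t-s\in\Gamma$. Kernels act on functions of sites, and functions are identified with multiplication operators. With $K=M\diag(S_{L_j})$, we have $G^\xi=\sum_{r\ge0}(K\xi)^r$. We write $G$ for $G^\xi$ when $\xi\equiv1$. The scalar difference operator
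\[
P=\det(\id-K)
\]
multiplies $e^{\ii\omega t}$ by $\Delta(\omega)$.

A kernel \emph{decays} if it vanishes unless $t-s\in\Gamma_+$ and $\abs{A_{ij}(t,s)}\le Ce^{-\gamma(t-s)}$ for some $C,\gamma>0$. Finite sums and products of decaying kernels decay. If $M^0$ is obtained from $M$ by deleting some arcs, and $K^0$, $G^{0,\xi}$ are the corresponding kernels, then
\begin{equation}\label{Split}
G^\xi=\sum_{r\ge0}\bigl(G^{0,\xi}(K-K^0)\xi\bigr)^rG^{0,\xi}.
\end{equation}
The $r$-th term collects the walks that use deleted arcs $r$ times. Deleting the arcs between components shows that \emph{$G^\xi$ decays if and only if the kernel of each component decays}.

Solutions of \eqref{Syst} are defined along characteristics. A value entering circle $j$ at time $t$ leaves it multiplied by
\begin{equation}\label{Eps}
\eps_j(t)=\exp\Bigl(-\int_0^{L_j}\alpha_j(t+x)\chi_j(x)\,dx\Bigr).
\end{equation}
Let $y_i(t)=u_i(t,0)$ for $t\ge0$ and $y_i(t)=0$ for $t<0$. Then $y=K\eps y+f$, that is, $y=G^\eps f$, where $f_i(t)=\sum_jm_{ij}u_j(t,L_j)1_{[0,L_j)}(t)$. The function $f$ is supported in $[0,L_{\max}]$ and $\norm f_{L^p}\le C\norm{u(0)}_p$. Moreover $\abs{u_i(t,x)}\le\abs{y_i(t-x)}$ for $t\ge x$.

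\begin{defi}
A set $E\subset\R$ is \emph{thick} if there are $T,\ell>0$ such that every interval of length $T$ contains an interval of length $\ell$ included in $E$. An attenuation $\eps$ is \emph{persistent} if there is $\eta\in(0,1/2]$ such that, for every $j\in\D$, one has $\eps_j\ge\eta$ and the set $E_j=\{\eps_j\le1-\eta\}$ is thick.
\end{defi}

\begin{prop}\label{Reduc}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix the profiles and $T\ge\mu>0$. If \eqref{UES} holds for one $p$, uniformly in the signals, then the kernels $G^\eps$ given by \eqref{Eps} decay with uniform constants. Conversely, such a decay gives \eqref{UES} for all $p$. Likewise, \textup{(H2)} is equivalent to the decay of the kernel $G^\U$ of $M_\U$.
\item If $G^\eps$ decays for each persistent attenuation $\eps$, then \eqref{Syst} is persistently stable.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Decay gives \eqref{UES} through $y=G^\eps f$ and the polynomial growth of $\Gamma_+$. In the other direction, take the initial condition equal to $1_{[0,\delta]}$ on circle $j$ and to $0$ elsewhere, and fix $t\in\Gamma_+$. Since $\Gamma_+$ is discrete and $\eps$ is continuous, $u_i(t,x)$ tends to $G^\eps_{ij}(t,0)$ as $\delta\to0$, uniformly for $x\in(0,\delta)$. So $\abs{G^\eps_{ij}(t,0)}\le Ce^{-\gamma t}$, and we conclude by the translation invariance of $\mathcal G(T,\mu)$. The same proof applies to $M_\U$.

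(b) The integral in \eqref{Eps} lies in $[0,\norm{\chi_j}_{L^1}]$ and has mean at least $\mu\norm{\chi_j}_{L^1}/T$ on every interval of length $T$. By the continuity of translations in $L^1$, it has a modulus of continuity independent of $\alpha_j$. Hence the attenuations \eqref{Eps} are persistent with common constants $\eta,T,\ell$.

If their kernels did not decay uniformly, we could find $\eps^n$ and $t_n\ge s_n$ such that an entry of $G^{\eps^n}(t_n,s_n)$ exceeds $ne^{-(t_n-s_n)/n}$ in modulus. Place translates of the restrictions $\eps^n|_{[s_n,t_n]}$ on intervals at mutual distance at least $T$, and use the value $\eta$ elsewhere on the damped circles. The result is a persistent attenuation whose kernel does not decay, a contradiction.
\end{proof}

\subsection{Two examples}

\begin{expl}
Let $N=2$, $N_d=1$, $L_1/L_2\notin\mathbb Q$ and $M=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The undamped system conserves the $L^2$ energy, while $\rho(M^+)=\sqrt2$. For weak damping, bounds by absolute values therefore grow exponentially. Nevertheless the system is persistently stable by Corollary~\ref{Coro}.
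\end{expl}

\begin{expl}\label{Counter}
Let $N=5$, $N_d=2$, $(L_i)=(1,1,1,1,\sqrt2)$ and
\[
M=\begin{pmatrix}
0&\frac12&0&\frac12&\frac12\\
-1&0&1&0&0\\
0&\frac12&0&\frac12&\frac12\\
1&0&0&0&0\\
0&1&0&1&0
\end{pmatrix}.
\]
The equation $y=K\xi y$ gives $y_2(t)=(1-\xi_1(t-1))y_1(t-1)$, $y_4(t)=\xi_1(t-1)y_1(t-1)$ and
\[
\begin{aligned}
y_1(t)&=y_3(t)=\tfrac12\bigl(y_5(t)+y_5(t-\sqrt2)\bigr),\\
y_5(t)&=\bigl[1-(1-\xi_1(t-2))(1-\xi_2(t-1))\bigr]\,y_1(t-2).
\end{aligned}
\]
A unit pulse entering circle $1$ or $2$ first reaches circle $5$ with an amplitude in $[0,1]$. Afterwards these equations keep all values in $[0,1]$, so (H1) holds. The graph of $M_\U$ has no cycle, so (H2) holds. The only real zero of $\Delta(\omega)=1-\frac12e^{-2\ii\omega}(1+e^{-\ii\sqrt2\omega})$ is $0$, so (H3$'$) holds. A damping that is always active makes the bracket a constant smaller than $1$ and stabilizes the system.

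Now take $\alpha_1=1_{[0,1]+8\Z}$ and $\alpha_2=1_{[4,5]+8\Z}$, which belong to $\mathcal G(8,1)$. Whatever the profiles, the bracket is identically $1$, and there is a solution with $y_5\equiv1$. The system is not persistently stable.
\end{expl}

\subsection{Necessity of the hypotheses}

\begin{prop}\label{NecAP}
For any matrix and any lengths, persistent stability implies \textup{(H3$'$)}.
\end{prop}

\begin{proof}
Suppose that $\Delta=0$ on $\omega_0+\nu\Z$, and let $\tau=2\pi/\nu$. Let $\phi$ be the product of $e^{\ii\omega_0t}$ with a smooth nonzero $\tau$-periodic function supported in $[0,\delta]+\tau\Z$. Its Fourier expansion shows that $P\phi=0$.

We use a classical argument of McCoy. Let $r<N$ be the largest size of a minor of $\id-K$ that does not annihilate $\phi$, the empty minor being $1$. Add one column to such a minor. On the $r+1$ chosen columns, define $y$ by applying to $\phi$ the signed maximal minors of this $r\times(r+1)$ matrix, and set the other entries of $y$ to $0$. Then $y\ne0$. Each entry of $(\id-K)y$ is obtained by applying to $\phi$ either a minor of size $r+1$ or a determinant with a repeated row. Hence $(\id-K)y=0$.

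The functions $\abs{y_i}$ are $\tau$-periodic and supported in $Z+[0,\delta]$, where $Z=L(\{0,1\}^N)+\tau\Z$. For $i\in\D$, take $\chi_i=1_{[0,\delta]}$ and $\alpha_i=1-1_{Z+[0,2\delta]}$, which is in $\mathcal G(\tau,\tau/2)$ for small $\delta$. Then $u_i(t,x)=y_i(t-x)$ solves \eqref{Syst}, and its real part or its imaginary part does not tend to $0$.
\end{proof}

When the lengths are rationally independent, we define the \emph{level} of $t=L(\n)\in\Gamma$ by $\lev t=\sum_{i\in\D}n_i$. A walk starting from a damped circle at time $0$ enters damped circles at times of successive levels $0,1,2,\dots$

\begin{prop}\label{Nec}
For rationally independent lengths, persistent stability implies \textup{(H1)--(H3)}.
\end{prop}

\begin{proof}
The kernel $G^\U$ is the part of level $0$ of $(G^\eps_{ij})_{i,j\in\U}$, which gives (H2). A component that is a lossless cycle of length $\tau$ yields a factor $1\pm e^{-\ii\omega\tau}$ of $\Delta$, so (H3) follows from Proposition~\ref{NecAP}.

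Suppose that (H1) fails, say $g=\abs{G^\xi_{jj}(\tau,0)}>1$, and let $m=\lev\tau\ge1$. For $i\in\D$ and $t\in\Gamma$, put $\xi'_i(t)=\xi_i(t-q\tau)$ with $q=\lfloor\lev t/m\rfloor$, except that $\xi'_i(t)=0$ when $\lev t=qm$ and $(i,t)\ne(j,q\tau)$. A walk from $(j,0)$ to $(j,k\tau)$ with nonzero weight must then visit every $(j,q\tau)$, $0\le q\le k$. Thus $\abs{G^{\xi'}_{jj}(k\tau,0)}=g^k$, and we may assume $g>8$. The coefficient involves finitely many values of $\xi$ and is proportional to $\xi_j(0)$. So we may also assume that $\xi_j(0)=1$ and that $\xi\ge\eta$ for some $\eta\in(0,1/2]$.

Let $T=L_{\min}$, $\mu=T/2$ and $\Sigma=(\tau-\Gamma_+)\cap[-T,\tau]$, a finite set containing $0$. Choose $\delta>0$ smaller than the gaps of $\Sigma$ and than $\mu/\#\Sigma$, and take $\chi_i=\delta^{-1}\log(1/\eta)1_{[0,\delta]}$ for $i\in\D$. By Proposition~\ref{Reduc}, the supremum $b\ge1$ of $\abs{G^\eps_{jj}(t,s)}$ over $t\ge s$ and over signals in $\mathcal G(T,\mu)$ is finite. Pick signals and $s\le0$ with $\abs{G^\eps_{jj}(0,s)}>b/2$.

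We modify these signals on $[-\mu,+\infty)$. On $[\sigma,\sigma+\delta]$, for $\sigma\in\Sigma\cap[0,\tau]$, we give them the constant values for which the new attenuation $\eps'$ satisfies $\eps'_i(\sigma)=\xi_i(\sigma)$. On the rest of $[-\mu,+\infty)$ we give them the value $1$. They remain in $\mathcal G(T,\mu)$, because an interval of length $T$ either lies in $(-\infty,0]$, or contains $[-\mu,0]$, or lies in $[-\mu,+\infty)$. The coefficient $G^\eps_{jj}(0,s)$ depends only on the signals before time $-T+\delta$, so it is unchanged.

Define $\eps''$ in the same way, with $\xi_j(0)$ replaced by $1/2$. Then $\eps'-\eps''$ vanishes outside $\{j\}\times(-\delta,\delta)$, and $\Sigma\cap(-\delta,\delta)=\{0\}$. The identity $G^{\eps'}-G^{\eps''}=G^{\eps'}K(\eps'-\eps'')G^{\eps''}$ gives
\[
2b\ge\abs{G^{\eps'}_{jj}(\tau,s)-G^{\eps''}_{jj}(\tau,s)}=\tfrac12\,g\,\abs{G^\eps_{jj}(0,s)}>2b,
\]
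which is absurd.
\end{proof}

\section{Observability from thick sets}\label{SecObs}

In this section the lengths are arbitrary. Let $\mathcal R$ be the ring of finite sums $q=\sum_{\sigma\in\Gamma}q_\sigma S_\sigma$ with complex coefficients. It is a ring of Laurent polynomials in $h$ variables, where $h$ is the rank of $\Gamma$, and so it has unique factorization. The \emph{delays} of $q$ are the $\sigma$ with $q_\sigma\neq0$, and its \emph{symbol} is $\hat q(\omega)=\sum q_\sigma e^{-\ii\sigma\omega}$. We denote by $q^\theta$ the element with symbol $\hat q(\cdot+\theta)$; the map $q\mapsto q^\theta$ is an automorphism. We call $q$ \emph{aperiodic} if it is divisible by no $1-cS_\sigma$ with $\abs c=1$ and $\sigma\in\Gamma\setminus\{0\}$. Condition (H3$'$) implies that $P$ is aperiodic.

\begin{theo}\label{Obs}
Let $f\in\mathcal R$ be aperiodic and let $E$ be thick. There is $C>0$ such that
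\begin{equation}\label{ObsIneq}
\norm y^2\le C\bigl(\norm{fy}^2+\norm{1_Ey}^2\bigr)\qquad\text{for all }y\in\ell^2(\R).
\end{equation}
\end{theo}

We first construct operators with very short delays, and then use them to prove a uniqueness statement.

\begin{lemm}\label{Narrow}
If $f,g\in\mathcal R$ are coprime and $\eta>0$, the ideal $(f,g)$ contains a nonzero element with all its delays in $[0,\eta]$.
\end{lemm}

\begin{proof}
If $h=1$, the ideal contains $1$. Let $h\ge2$. Up to units, $f$ and $g$ are coprime polynomials, so their common zero set has dimension at most $h-2$. By the theory of the Hilbert polynomial, the $(d+1)^h$ monomials with exponents in $\llbracket0,d\rrbracket^h$ span a space of dimension $O(d^{h-2})$ modulo $(f,g)$. Their delays lie in an interval of length $O(d)$. Hence at least $cd^{h-1}$ of them have delays in one interval of length $\eta$, with $c>0$ independent of $d$. For large $d$ these are linearly dependent modulo $(f,g)$. It remains to shift the least delay of the resulting element to $0$.
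\end{proof}

\begin{lemm}\label{Unique}
Let $f$ be aperiodic. A bounded continuous function $u$ on $\R$ that satisfies $fu=0$ and vanishes on a thick set is zero.
\end{lemm}

\begin{proof}
By convolving with mollifiers of small support, we may assume that $u$ and all its derivatives are bounded. Its Fourier transform is supported in the real zero set $\Lambda$ of $\hat f$. As for any nonzero exponential polynomial, the number of points of $\Lambda$ in a unit interval is uniformly bounded. Since $u$ is bounded, no derivative of a Dirac mass occurs. Thus $u=\sum_{\lambda\in\Lambda}c_\lambda e^{\ii\lambda t}$, where $c_\lambda$ is the mean value of $ue^{-\ii\lambda t}$. The series converges absolutely, as $\abs{\lambda^kc_\lambda}\le\norm{u^{(k)}}_\infty$ for all $k$.

\emph{Step 1. Exceptional differences.} Let $g$ be obtained from $f$ by removing all irreducible factors of the form $1-cS_\sigma$. They have $\abs c\ne1$, so the real zero set of $\hat g$ is still $\Lambda$. We claim that the set $\Theta_0$ of those $\theta\ne0$ for which $g$ and $g^\theta$ are not coprime is finite. Otherwise there would be irreducible factors $g_1,g_2$ of $g$ such that $g_1^\theta$ is associated with $g_2$ for two different values $\theta,\theta'$. Then $g_1^{\theta-\theta'}$ would be a scalar multiple of $g_1$, and the differences of the delays of $g_1$ would lie in the cyclic group $\Gamma\cap\frac{2\pi}{\theta-\theta'}\Z$. Up to a unit, $g_1$ would be an irreducible polynomial in a single shift, hence of the form $1-cS_\sigma$. This is excluded.

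\emph{Step 2. Frequencies seen by the thick set.} Choose $T,\eta>0$ and $t_k\in[kT,(k+1)T]$, $k\in\N$, such that $u=0$ on $[t_k-2\eta,t_k+2\eta]$. Choose $\psi\in\mathcal C_c^\infty(-\eta,\eta)$ such that $\Psi(\theta)=\int\psi(t)e^{\ii\theta t}dt$ equals $1$ at $0$ and vanishes on the finite set $\Theta_0$. Taking limits along a fixed free ultrafilter, set
\[
a(\theta)=\Psi(\theta)\lim_n\frac1n\sum_{k<n}e^{\ii\theta t_k}
=\lim_n\frac1n\int_0^{nT}\Bigl(\sum_k\psi(t-t_k)\Bigr)e^{\ii\theta t}\,dt .
\]
Then $a(0)=1$ and $\abs a\le\abs\Psi$. Bessel's inequality for mean values gives $\sum_\theta\abs{a(\theta)}^2<\infty$. Since $\Psi$ decreases rapidly, there is $\delta>0$ such that
\begin{equation}\label{Dominant}
\sum_{\lambda'\in\Lambda}\min\{\delta,\abs{\Psi(\lambda'-\lambda)}\}\le\tfrac12\qquad\text{for all }\lambda\in\R.
\end{equation}
The set $\Theta=\{\theta\ne0:\abs{a(\theta)}>\delta\}$ is finite and disjoint from $\Theta_0$.

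\emph{Step 3. Removal of the resonances.} Apply Lemma~\ref{Narrow} to $g$ and $g^\theta$ for each $\theta\in\Theta$, and multiply the results. We obtain $q\ne0$, with delays in $[0,\eta]$ and least delay $0$, such that $\hat q(\lambda)=0$ whenever $\lambda\in\Lambda$ and $\lambda+\Theta$ meets $\Lambda$. The function $qu=\sum d_\lambda e^{\ii\lambda t}$, where $d_\lambda=\hat q(\lambda)c_\lambda$, vanishes on every $[t_k-\eta,t_k+\eta]$. Integrating it against $\psi(t-t_k)e^{-\ii\lambda t}$ and averaging over $k$ gives
\[
d_\lambda=-\sum_{\lambda'\in\Lambda\setminus\{\lambda\}}a(\lambda'-\lambda)\,d_{\lambda'}.
\]
If $qu\ne0$, take $\lambda$ with $\abs{d_\lambda}>0$ maximal. No difference $\lambda'-\lambda$ belongs to $\Theta$, so \eqref{Dominant} yields $\abs{d_\lambda}\le\frac12\abs{d_\lambda}$. Hence $qu=0$. This equation expresses $u(t)$ through finitely many values $u(t-\sigma)$ with $0<\sigma\le\eta$. Therefore $u=0$ on $[t_0,+\infty)$, and all $c_\lambda$ vanish.
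\end{proof}

\begin{proof}[Proof of Theorem~\ref{Obs}]
It suffices to prove \eqref{ObsIneq} in $L^2(\R)$ for thick unions of intervals. Indeed, choose such a set $E'$ with a uniform neighborhood contained in $E$. For finitely supported $y$, apply the $L^2$ inequality for $E'$ to $\sum_ty(t)1_{[t,t+\delta]}$ with $\delta$ small, and conclude by density.

So let $E$ be such a union, with constants $T,\ell$. Suppose that there are $y_n$ of norm $1$ in $L^2(\R)$ with $\norm{fy_n}^2+\norm{1_Ey_n}^2\le n^{-3}$. Fix a real $\phi\in\mathcal C_c^\infty(-\ell/4,\ell/4)$ of norm $1$. For $z=(x,\omega)\in\R^2$, set
\[
\pi_zy(t)=e^{-\ii\omega t}y(t+x),\qquad Vy(z)=\langle\pi_zy,\phi\rangle.
\]
Then $\abs{V\pi_zy(z')}=\abs{Vy(z+z')}$ and $\pi_zf=f^\omega\pi_z$. By Plancherel's theorem,
\begin{equation}\label{Moyal}
2\pi\langle y,\psi\rangle=\int_{\R^2}Vy\,\overline{V\psi},
\end{equation}
and $V\psi$ is a Schwartz function whenever $\psi$ is.

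Let $\kappa_n(z)=(1+\abs z/n)^{-3}$, so that $\kappa_n(z+z')\ge\kappa_n(z)\kappa_n(z')$ and $\int\kappa_n=O(n^2)$. Put $e_n=\abs{Vfy_n}^2+\abs{V1_Ey_n}^2$. By \eqref{Moyal}, $\int\kappa_n*e_n=O(1/n)$, whereas $\int\abs{Vy_n}^2=2\pi$. So there is a point $z$ with $\kappa_n*e_n(z)<(C/n)\abs{Vy_n(z)}^2$. Let $z_n=(x_n,\omega_n)$ maximize $\kappa_n(\cdot-z)\abs{Vy_n}^2$, and set $v_n=\pi_{z_n}y_n/Vy_n(z_n)$. Maximality and the inequality $\kappa_n(z_n+z'-z)\ge\kappa_n(z_n-z)\kappa_n(z')$ give
\[
Vv_n(0)=1,\qquad\abs{Vv_n}^2\le\kappa_n^{-1},\qquad
\int\kappa_n\bigl(\abs{Vf^{\omega_n}v_n}^2+\abs{V1_{E-x_n}v_n}^2\bigr)\le\frac Cn .
\]
By \eqref{Moyal} and $\kappa_n\ge\kappa_1$, a subsequence of $(v_n)$ converges to a tempered distribution $v$, while $f^{\omega_n}v_n$ and $1_{E-x_n}v_n$ tend to $0$ as distributions.

Along a further subsequence, $\sigma\mapsto e^{-\ii\sigma\omega_n}$ converges to a character $\zeta$ of $\Gamma$. Then $\tilde f=\sum\zeta(\sigma)f_\sigma S_\sigma$ is aperiodic and $\tilde fv=0$. In each $[kT,(k+1)T]$, the set $E-x_n$ contains an interval of length $\ell$. By a diagonal extraction these intervals converge, and $v$ vanishes in the interior of their limits. The function $u(x)=Vv(x,0)$ is thus continuous, bounded by $1$, annihilated by $\tilde f$, and zero on a thick set. Since $u(0)=1$, this contradicts Lemma~\ref{Unique}.
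\end{proof}

\section{Proof of the main result}\label{SecMain}

In this section the lengths are rationally independent and (H1)--(H3) hold. By Propositions~\ref{Reduc} and \ref{Nec}, we have to show that $G^\eps$ decays for every persistent attenuation $\eps$. We fix $\eps$, with its constant $\eta$ and its thick sets $E_j$.

We argue by induction on the total number of vertices and arcs. The hypotheses pass to components, so we may assume that the graph is strongly connected. If it has no arc there is nothing to prove, and if $\D=\emptyset$ the claim is (H2). If $\D\neq\emptyset$ and the graph is a cycle, its product has modulus less than $1$ by (H1) and (H3), and the claim follows. From now on, \emph{$\D\ne\emptyset$ and the graph is strongly connected with at least two cycles}.

We identify $\Gamma$ with $\Z^N$ through $L$. The vector corresponding to the length of a walk is its \emph{count}. Translation-invariant kernels become series in $z=(z_1,\dots,z_N)$. For instance, $G=(\id-M\diag z)^{-1}$ and $P=\det(\id-M\diag z)$. The \emph{support} of a series is the set of its exponents with nonzero coefficient.

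\subsection{The supports of the undamped coefficients}

Let $\K\subset\R_+^N$ be the cone generated by the counts of the cycles, and let $\mathcal E$ be the set of those counts that span extreme rays. The set $\mathcal E$ generates $\K$, so for each vertex $k$ there is $e\in\mathcal E$ with $e_k=1$. Let $\Phi_k$ be the series of the walks from $k$ to $k$ stopped at their first return. It is homogeneous of degree one in $z_k$, and $G_{kk}=(1-\Phi_k)^{-1}$.

A walk from $j$ to $i$ with the fewest arcs is determined by its count, since its vertices are ordered by their distance from $j$. Its contribution cannot cancel, and hence $G_{ij}\ne0$ for all $i,j$.

\begin{lemm}\label{Group}
Let $\Gamma_0$ be the group generated by $\supp P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $e\in\mathcal E$ and $e_k=1$, then $e\in\supp\Phi_k$. Moreover $\dim\K\ge2$.
\item For every $k$, the set $\supp\Phi_k$ generates $\Gamma_0$.
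\item The group $\Gamma_0$ contains $\mathcal E$ and has finite index in $\Z^N\cap\Span\K$. The set $L(\Gamma_0)$ is dense in $\R$, and $P$ is aperiodic.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Suppose that two different cycles have count $e$. An arc of the second that is not in the first, completed by a part of the first, is a shorter cycle. The remaining arcs of the two cycles, counted with multiplicity, decompose into cycles. This contradicts the extremality of $e$. So only one cycle has count $e$, and $e\in\supp\Phi_k$. As there are at least two cycles, $\K$ is not a ray.

(b) We first recall why $P$ is irreducible, a known fact (see, e.g., \cite{AlA}). It has degree at most one in each variable, so the factors of a nontrivial factorization involve disjoint sets of variables. Let $z_j$ and $z_k$ occur in different factors. Then $G_{jj}=P|_{z_j=0}/P$ does not depend on $z_k$. This contradicts $z_k\partial_{z_k}G_{jj}=G_{jk}G_{kj}\ne0$.

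The supports of $\Phi_k$ and $G_{kk}$ generate the same group $\Gamma_k$, and the formula $G_{kk}=P|_{z_k=0}/P$ shows that $\Gamma_k\subset\Gamma_0$. Since $\Phi_k\neq0$, the polynomial $P$ depends on $z_k$, so this fraction is reduced. If a character $\zeta\in\mathbb T^N$ is trivial on $\Gamma_k$, then $G_{kk}(\zeta z)=G_{kk}(z)$, and hence $P(\zeta z)=P(z)$. Thus $\zeta$ is trivial on $\Gamma_0$, which proves $\Gamma_0\subset\Gamma_k$.

(c) By (a) and (b), $\mathcal E\subset\Gamma_0\subset\Span\K$, so $\Gamma_0$ has rank $\dim\K\ge2$. This gives the index and the density. An irreducible polynomial whose support has rank at least two and contains $0$ has no binomial factor.
\end{proof}

Cancellations may create many zeros among the coefficients of $G$. The next lemma finds large regions without any.

\begin{lemm}\label{Tubes}
Let $i,j$ be vertices and let $B\subset\Gamma_0$ be finite and nonempty.
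\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\n\in\supp G_{ij}$ there is $a\in\n+\Gamma_0$ with $a+B\subset\supp G_{ij}$.
\item For every $e\in\mathcal E$ there is $a\in\Gamma_0$ with $a+B+\N e\subset\supp G_{ii}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take $e\in\mathcal E$ and $k$ with $e_k=1$. Cutting walks at their first and last visits to $k$ gives
\[
G_{ij}=G'+\sum_{r\ge0}H\Phi_k^r .
\]
Here $G'$ collects the walks that avoid $k$, and $H$ is the product of the series of the initial and of the final pieces. Walks with the fewest arcs show that $H\neq0$. Each term with $r\ge1$ is homogeneous in $z_k$, of a degree occurring in no other term. Its support is therefore contained in $\supp G_{ij}$.

Take a linear form that vanishes at $e$ and is positive on the other cycle counts, and add a small generic form with positive coefficients. The resulting form $\varphi$ is injective on $\Z^N$ and positive on all cycle counts, and among these it is minimal at $e$. Every walk decomposes into a simple path and cycles. So the supports of $H$ and $\Phi_k$ meet each set $\{\varphi\le R\}$ in finitely many points, and $e$ minimizes $\varphi$ on $\supp\Phi_k$. By Lemma~\ref{Powers}, for every $\n_0\in\supp H$ there is $a\in\n_0+\Gamma_0$ with $a+B+\N e\subset\supp G_{ij}$.

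For $j=i$ this gives (b), since $\supp G_{ii}\subset\Gamma_0$. For (a), choose $k=j$. Then $G'=0$, and so $\n\in\n_0+\Gamma_0$ for some $\n_0\in\supp H$.
\end{proof}

Let $\mathcal V=\D\times\R$, and let $E=\{(j,t)\in\mathcal V:t\in E_j\}$ be the set of \emph{active} sites. A pair $(x,x')$ is \emph{linked} if there is a chain $x'=x_0,x_1,\dots,x_r=x$ of active sites, with $r\ge0$ and $G(x_q,x_{q-1})\ne0$ for all $q$. For $i,j\in\D$, let $\mathcal A_{ij}$ be the union of the sets
\[
\Gamma_0+\supp G_{j_1j_0}+\dots+\supp G_{j_rj_{r-1}},\qquad j_0=j,\quad j_r=i,\quad j_q\in\D.
\]
Adding the count of a fixed walk from $i$ to $j$ sends $\mathcal A_{ij}$ into $\Z^N\cap\Span\K$. Hence $\mathcal A_{ij}$ is a finite union of cosets of $\Gamma_0$. Fix a finite set $\mathcal F$ of linear forms, none identically zero on $\K$, such that $\K=\{x\in\Span\K:\varphi(x)\ge0\text{ for all }\varphi\in\mathcal F\}$. The \emph{central region} is
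\[
\mathfrak C(R)=\{\n\in\Z^N:\varphi(\n)\ge R\text{ for all }\varphi\in\mathcal F\}.
\]

\begin{prop}\label{Links}
There is $R_0$ such that a pair of active sites $((i,t),(j,s))$ is linked whenever $t-s\in\mathcal A_{ij}\cap\mathfrak C(R_0)$.
\end{prop}

\begin{proof}
It suffices to treat one coset $\Gamma_0+\n_1+\dots+\n_r$, with $\n_q\in\supp G_{j_qj_{q-1}}$. By density and thickness, there is a finite set $B_0\subset\Gamma_0$, containing $0$, such that every real translate of $L(B_0)$ meets every $E_k$. Let $B_1=\Gamma_0\cap\sum_{e\in\mathcal E}[0,1]e$ and $B=B_0-B_0+B_1$. Lemma~\ref{Tubes} provides $a_q\in\n_q+\Gamma_0$ and $a_e\in\Gamma_0$ with
\[
a_q+B\subset\supp G_{j_qj_{q-1}},\qquad a_e+B+\N e\subset\supp G_{ii}.
\]
Let $\n=t-s$ lie in the coset and in $\mathfrak C(R_0)$. If $R_0$ is large, then $\n-\sum a_q-\sum a_e\in\Gamma_0\cap\K$. This vector equals $b+\sum_ek_ee$ for some $b\in B_1$ and $k_e\in\N$. Thus $\n=b+d_1+\dots+d_l$, where $d_q=a_q$ for $q\le r$ and the remaining $d_q$ are the vectors $a_e+k_ee$.

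Put $j_q=i$ for $q>r$, $b_0=0$ and $b_l=b$. For $0<q<l$, choose $b_q\in B_0$ so that the site $x_q=(j_q,s+L(d_1+\dots+d_q+b_q))$ is active. The same formula gives $x_0=(j,s)$ and $x_l=(i,t)$. The $q$-th step of this chain lies in $d_q+B$, so $G(x_q,x_{q-1})\ne0$.
\end{proof}

\subsection{Exponential decay outside the central region}

\begin{prop}\label{Boundary}
For every $R$, the restriction of $G^\eps$ to $t-s\notin\mathfrak C(R)$ decays.
\end{prop}

\begin{proof}
Fix $\varphi\in\mathcal F$. Let $\psi(i)$ be the minimum of $\varphi$ over the counts of the walks from $1$ to $i$. It exists because $\varphi\ge0$ on cycle counts. Give the arc $j\to i$, whose count is the $j$-th basis vector $\mathbf 1_j$, the cost $\varphi(\mathbf 1_j)+\psi(j)-\psi(i)\ge0$. A walk from $j$ to $i$ with count $\n$ then costs $\varphi(\n)+\psi(j)-\psi(i)$. Let $M^0$ be obtained by deleting the arcs of positive cost. There is at least one such arc, since $\varphi$ is not zero on $\K$.

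The cost of a walk depends only on its ends and its count. So every entry of $G^{0,\xi}$ is either zero or the corresponding entry of $G^\xi$, and likewise for the kernels on $\U$. Thus $M^0$ satisfies (H1) and (H2).

Suppose that a component of $M^0$ is a cycle with count $e$ and product $c=\pm1$. By (H2) it contains some $j\in\D$. The coefficient of $z^e$ in $G_{jj}$, and hence in $\Phi_j$, is $c$. By (H1), the series $G_{jj}=\sum_r\Phi_j^r$ converges absolutely in the open unit polydisc, and its terms have disjoint supports. So $\abs{\Phi_j}<1$ there. Parseval's identity forces $\Phi_j=cz^e$, which contradicts Lemma~\ref{Group}. Thus $M^0$ also satisfies (H3).

By the induction hypothesis, $G^{0,\eps}$ decays. Walks with $\varphi(\n)<R$ use deleted arcs a bounded number of times. On this region, $G^\eps$ therefore agrees with a finite partial sum of \eqref{Split}, which decays.
\end{proof}

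\subsection{An extremal norm}

Let $F$ be the kernel on $\mathcal V$ collecting the walks between damped circles that have at least one arc and no damped intermediate vertex. It decays by (H2). For every attenuation $\xi$,
\begin{equation}\label{Level}
(F\xi)^m\ \text{ is the part of }(G^\xi_{ij})_{i,j\in\D}\text{ on which }\lev(t-s)=m.
\end{equation}
Let $\W$ be the Banach algebra of complex kernels on $\mathcal V$ with
\[
\norm A_\W=\sum_{i,j\in\D}\ \sum_{\sigma\in\Gamma}\ \sup_s\abs{A_{ij}(s+\sigma,s)}<\infty .
\]
The part of $A$ corresponding to one triple $(i,j,\sigma)$ is called a \emph{diagonal} of $A$. For $\zeta\in\mathbb T^N$, choose $w_\zeta:\R\to\mathbb T$ with $w_\zeta(t+L(\n))=\zeta^\n w_\zeta(t)$, coset by coset. If $\Pi_i$ is the characteristic function of $\{i\}\times\R$, the diagonal $(i,j,L(\n))$ of $A$ equals
\begin{equation}\label{Average}
\int_{\mathbb T^N}\zeta^{-\n}\,\Pi_iw_\zeta\,A\,\overline{w_\zeta}\,\Pi_j\,d\zeta .
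\end{equation}
The integrand is continuous with values in $\W$.

Let $\mathcal S$ be the multiplicative semigroup generated by $F$ and all attenuations; it contains the identity. Define the complex Banach space
\[
\X=\Bigl\{y\in\ell^\infty(\mathcal V):\ \norm y_\X=\sup_{A\in\mathcal S}\norm{Ay}_{\ell^\infty}<\infty\Bigr\}.
\]
Every element of $\mathcal S$ is a contraction of $\X$.

\begin{lemm}\label{Norm}
The unit masses $\delta_x$, $x\in\mathcal V$, form a bounded subset of $\X$. There is $C>0$ such that $\norm A_{\mathcal L(\X)}\le C\norm A_\W$ for all $A\in\W$.
\end{lemm}

\begin{proof}
Let $A=\xi_mF\xi_{m-1}\cdots F\xi_0\in\mathcal S$. In the entry $A_{jj}(t,s)$, the factor $\xi_q$ is evaluated only at times $t'$ with $\lev(t'-s)=q$. The factors can thus be merged into one attenuation, and (H1) gives $\abs{A_{jj}(t,s)}\le1$. For $i\ne j$, fix $\sigma$ with $G_{ji}(\sigma,0)\ne0$. Applying this bound to $F^{\lev\sigma}1_{\{(i,t)\}}A\in\mathcal S$ gives $\abs{G_{ji}(\sigma,0)A_{ij}(t,s)}\le1$. This proves the first claim.

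Translations are isometries of $\X$. Multiplication by a bounded function $b$ has norm at most $4\norm b_\infty$, as one sees by splitting $b$ into four nonnegative parts. By \eqref{Average}, each diagonal of $F^m$ is bounded on $\X$. Since $G_{ij}\ne0$, it follows that the operator copying the $j$-th entry of $y$ to the $i$-th place is bounded. Any diagonal of a kernel is a product of operators of these three kinds, and the second claim follows.
\end{proof}

Set $Q=F\eps$. The next lemma says that, if the powers of $Q$ do not decay, some linear form is insensitive to everything done at active sites.

\begin{lemm}\label{State}
If $Q$ has spectral radius $1$ on $\X$, there is a bounded linear form $\Omega$ on $\mathcal L(\X)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Omega(Q^m)=1$ for all $m\in\N$;
\item $\Omega(PA)=\Omega(AP)=0$ for all $A\in\W$;
\item $\Omega(A)=0$ for all $A\in\W$ supported on linked pairs.
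\end{enumerate}
\end{lemm}

\begin{proof}
Let $\lambda\in\mathbb T$, and take $\zeta_i=\lambda$ for $i\in\D$ and $\zeta_i=1$ for $i\in\U$. Then $w_\zeta Q\overline{w_\zeta}=\lambda Q$. The spectrum of $Q$ is thus invariant under rotations and contains $1$. Hence $\abs{g(1)}\le\norm{g(Q)}$ for all polynomials $g$. The Hahn--Banach theorem gives a form $\Omega_0$ of norm $1$ with $\Omega_0(Q^m)=1$ for all $m$.

Call an attenuation $\xi$ \emph{neutral} if $\xi=\eps$ or if $\xi=1$ outside $E$. In both cases $\eps=\eta\xi+(1-\eta)\xi'$ for an attenuation $\xi'$, because $\eps\ge\eta$ everywhere and $\eps\le1-\eta$ on $E$. So, for neutral $\xi_1,\dots,\xi_m$, the operator $Q^m$ is a convex combination of contractions in which $F\xi_m\cdots F\xi_1$ has weight $\eta^m>0$. As $1$ is an extreme point of the unit disc,
\begin{equation}\label{Neutral}
\Omega_0(F\xi_m\cdots F\xi_1)=1 .
\end{equation}
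Let $C_k=\frac1k(F+\dots+F^k)$, and set $\Omega(A)=\lim_k\Omega_0(C_kAC_k)$ along a free ultrafilter. Then (a) follows from \eqref{Neutral}.

Since $\norm{C_k(\id-F)}\le2/k$, the form $\Omega$ vanishes on $(\id-F)A$ and on $A(\id-F)$. By \eqref{Level}, $(G_{ij})_{i,j\in\D}$ is the formal inverse of $\id-F$, and its product with $P$ is a polynomial matrix. So $P\id$ is a left and a right multiple of $\id-F$ in $\W$. This gives (b).

Let $b_0,\dots,b_r$ be bounded functions supported in $E$, and let $m_1,\dots,m_r\ge1$. Then
\begin{equation}\label{Chain}
\Omega(b_rF^{m_r}b_{r-1}\cdots F^{m_1}b_0)=0 .
\end{equation}
Indeed, by linearity we may assume that $b_q=1-\xi_q$ with $\xi_q$ neutral. After expansion, \eqref{Neutral} leaves the sum $(1-1)^{r+1}$. By \eqref{Average}, identity \eqref{Chain} remains true when each $F^{m_q}$ is replaced by one of its diagonals $D_q$.

Finally, we may omit repeated sites from chains. For given $i$, $j$ and $t-s$, a chain then has finitely many possible sequences of circles and time increments. Each such sequence determines nonzero diagonals $D_1,\dots,D_r$ of powers of $F$. If $A$ is supported on linked pairs, each of its diagonals is therefore a finite sum of kernels $1_ED_r1_E\cdots1_ED_1b_0$, with $b_0$ bounded and supported in $E$. This proves (c).
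\end{proof}

\subsection{Exponential convergence of the solutions}

\begin{proof}[Proof of Theorem~\ref{Main}]
We complete the induction. Suppose that the contraction $Q$ has spectral radius $1$, and let $\Omega$ be given by Lemma~\ref{State}. By Theorem~\ref{Obs} and Lemma~\ref{Group}(c), the self-adjoint operator
\[
Y=P^*P+1_E
\]
on $\ell^2(\mathcal V)$ satisfies $c\le Y\le C$ for some $C>c>0$. As for band matrices \cite{DMS}, its inverse belongs to $\W$. Indeed, $Y^{-1}=C^{-1}\sum_k(\id-Y/C)^k$, and the $k$-th term of the sum has $O(k^N)$ nonzero diagonals, with entries at most $(1-c/C)^k$ in modulus. The same series shows that $(Y^{-1})_{ij}(t,s)=0$ unless $i=j$ and $t-s\in\Gamma_0$.

We have $\id=Y^{-1}P^*P+Y^{-1}1_E=PP^*Y^{-1}+1_EY^{-1}$. By Lemma~\ref{State}(a) and (b),
\[
\Omega\bigl(1_EY^{-1}Q^mY^{-1}1_E\bigr)=1\qquad\text{for all }m .
\]
Since $\norm{Q^m}\le1$, Lemma~\ref{Norm} provides a sum $J$ of finitely many diagonals of $Y^{-1}$ such that
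\begin{equation}\label{Half}
\abs{\Omega(1_EJQ^mJ1_E)}\ge\tfrac12\qquad\text{for all }m .
\end{equation}
Write $Q^m=A_m+A'_m$, where $A_m$ is the restriction of $Q^m$ to $t-s\in\mathfrak C(R)$. As $\supp F_{ij}\subset\supp G_{ij}$, the entry $(Q^m)_{ij}(t,s)$ vanishes unless $t-s\in\mathcal A_{ij}$. Choose $R$ large, depending on $J$ but not on $m$. The nonzero entries of $1_EJA_mJ1_E$ then join active sites with $t-s\in\mathcal A_{ij}\cap\mathfrak C(R_0)$. By Proposition~\ref{Links} and Lemma~\ref{State}(c), $\Omega$ vanishes on this kernel. On the other hand, $\norm{A'_m}_\W\to0$ by \eqref{Level} and Proposition~\ref{Boundary}. This contradicts \eqref{Half}.

The spectral radius of $Q$ is thus smaller than $1$. By Lemma~\ref{Norm}, the entries of $Q^m$ are bounded by $C\beta^m$ for some $\beta<1$. Since $F$ decays, they are also bounded by $C_1^me^{-\gamma_1(t-s)}$ for some $C_1,\gamma_1>0$. Choose $\theta\in(0,1)$ with $\beta^{1-\theta}C_1^\theta\le1$. The weighted geometric mean of the two bounds is at most $C^{1-\theta}e^{-\theta\gamma_1(t-s)}$. By \eqref{Level}, the kernel $(G^\eps_{ij})_{i,j\in\D}$ decays. Cutting walks at their first and last damped vertices and using (H2), we conclude that $G^\eps$ decays.
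\end{proof}

\section{Dissipative matrices and decay rates}\label{SecDiss}

Suppose that $\rho_2(M)\le1$. The matrix of each component has the same property, and for it the infimum defining $\rho_2$ is attained. Indeed, a bound on $DMD^{-1}$ bounds $D_{ii}/D_{jj}$ along every arc, and hence for all $i,j$. Diagonal conjugation multiplies $G^\xi_{ij}$ by the constant $D_{ii}/D_{jj}$. When we study the kernel of one component, we may therefore assume that $\abs M_{\ell^2}\le1$. Then $K\xi$ is a contraction of $\ell^2(\llbracket1,N\rrbracket\times\R)$.

\begin{lemm}\label{Perron}
If $\abs M_{\ell^2}\le1$, then $G^\xi$ decays if and only if $\id-K\xi$ is bounded below on $\ell^2$.
\end{lemm}

\begin{proof}
If $G^\xi$ decays, it is a bounded inverse of $\id-K\xi$. Conversely, let $y=\sum_r(K\xi)^r\delta_{(j,s)}$ and $w(t')=e^{-\gamma\abs{t'-t}}$. The $r$-th term of $y$ has norm at most $1$ and vanishes before time $s+rL_{\min}$, so $wy\in\ell^2$. Moreover $\norm{wK\xi w^{-1}-K\xi}=O(\gamma)$, uniformly in $t$. For small $\gamma>0$ we obtain
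\[
\abs{G^\xi_{ij}(t,s)}\le\norm{wy}\le C\norm{w(\id-K\xi)y}=Ce^{-\gamma\abs{t-s}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Diss}]
The necessity of (H3$'$) is Proposition~\ref{NecAP}. Condition (H2) and the decay of $G^\eps$ can be checked on each component, and (H3$'$) passes to components because $\Delta$ factors. So we assume that $\abs M_{\ell^2}\le1$. Let $K_\U$ be the analogue of $K$ for $M_\U$.

Suppose that $G^\eps$ decays for one attenuation $\eps$. For $y$ supported on $\U\times\R$, we have $\eps y=y$, and so
\[
c\norm y^2\le\norm{y-Ky}^2\le2\operatorname{Re}\langle y-Ky,y\rangle=2\operatorname{Re}\langle y-K_\U y,y\rangle .
\]
Hence $\id-K_\U$ is bounded below, and Lemma~\ref{Perron} gives (H2).

Conversely, assume (H2) and (H3$'$), and let $\eps$ be persistent. Suppose that $\norm{y^n}=1$ and $y^n-K\eps y^n\to0$. Then $\norm{\eps y^n}\to1$. Since $(1-\eps)^2\le1-\eps^2$, we get $(1-\eps)y^n\to0$. Thus $1_{E_j}y^n_j\to0$ for $j\in\D$, and $(\id-K)y^n\to0$. Applying the adjugate matrix gives $Py^n\to0$. By Theorem~\ref{Obs}, $y^n_j\to0$ for $j\in\D$. Then $(\id-K_\U)(y^n_j)_{j\in\U}\to0$, and (H2) gives $y^n\to0$, a contradiction. Lemma~\ref{Perron} and Proposition~\ref{Reduc}(b) finish the proof.
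\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro}]
Suppose that the system is persistently stable. The constant signals $\mu/T$ give constant attenuations $\eps_j$, and $\rho_0(M\diag(\eps_j))<1$ by the Hale--Silkowski criterion. Letting $\mu\to0$ gives $\rho_0(M)\le1$. By Theorem~\ref{Main}, it remains to deduce (H1) from $\rho_0(M)\le1$ and (H2).

For real matrices of size $N\le5$ one has $\rho_0(M)=\rho_2(M)$; see \cite[Proposition 3.7]{CBA}, where our $\rho_2$ is denoted by $\rho_1$. By the independence of the lengths, $G^\xi_{jj}(t,s)$ is an entry of a single power of $K\xi$. After rescaling the component of $j$, this power is a contraction, and (H1) follows.

Let $N_d=1$. By the maximum principle for the spectral radius, $\rho(M\diag z)<1$ in the open unit polydisc, so $G_{11}$ is holomorphic there. By (H2), $\Phi_1$ converges absolutely on the closed polydisc. The identity $G_{11}(1-\Phi_1)=1$ shows that $\Phi_1\ne1$ in the open polydisc. Since $\Phi_1$ is linear in $z_1$, we get $\abs{\Phi_1}\le1$. Thus $F$, which is the convolution with symbol $\Phi_1$, is a contraction of $\ell^2$, and (H1) follows from \eqref{Level}.
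\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rate}]
Replacing $M$ by $M^+/\rho(M^+)$ and the initial condition by its absolute value can only increase $\abs{u_i}$. So we assume that $M$ and $u$ are nonnegative and that $\rho(M)=1$. By the Perron--Frobenius theorem, there is a positive vector $l$ with $l^{\mathrm T}M=l^{\mathrm T}$. The mass $W(t)=\sum_il_i\int_0^{L_i}u_i(t,x)\,dx$ satisfies
\begin{equation}\label{Mass}
\dot W(t)=-\sum_{i\in\D}l_i\alpha_i(t)\int_0^{L_i}\chi_i(x)u_i(t,x)\,dx .
\end{equation}
Let $\tau_1,\tau_2$ be the two incommensurable cycle lengths. For all $i,j$, the lengths of the walks from $j$ to $i$ include a translate of $\N\tau_1+\N\tau_2$, whose gaps tend to $0$ at infinity. Let $I_i$ be an interval on which $\chi_i$ is bounded below. There is then $t_0$ such that every point of the network is joined to every $I_i$ by a route of length exactly $t_0$. Along this route the solution is multiplied by at least a positive constant, independent of the signals. Hence, for $t\ge t_0$ and $i\in\D$,
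\[
\int_0^{L_i}\chi_i(x)u_i(t,x)\,dx\ge cW(t-t_0)\ge cW(t).
\]
Together with \eqref{Mass} and $\alpha_i\le1$, this proves the estimate for $p=1$.

After the reflections $x\mapsto L_i-x$, the adjoint of $u(0)\mapsto u(t)$ is the solution operator for the matrix $M^{\mathrm T}$, the reflected profiles and the signals $\alpha_i(t-\cdot)$. These data satisfy the same hypotheses. This gives the case $p=+\infty$, and interpolation gives all $p$.

For signals in $\mathcal G(T,\mu)$ we have $\int_0^t\alpha_i\ge\mu\lfloor t/T\rfloor$, so the rate is at least $\gamma\mu/T$. If $M$ is left stochastic, take $\alpha_i\equiv\mu/T$ and a positive initial condition. Then \eqref{Mass} shows that the rate is at most $\max_i\norm{\chi_i}_{L^\infty}\,\mu/T$.
\end{proof}

\appendix

\section{A lemma on powers of a series}

\begin{lemm}\label{Powers}
Let $\varphi$ be a linear form that is injective on $\Z^N$. Let $H$ and $\Phi$ be nonzero formal power series whose supports meet each set $\{\varphi\le R\}$ in finitely many points. Let $e$ minimize $\varphi$ on $\supp\Phi$, and let $\Gamma_0$ be the group generated by $\supp\Phi$. For every $\n_0\in\supp H$ and every finite $B\subset\Gamma_0$, there is $a\in\n_0+\Gamma_0$ such that
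\[
a+B+\N e\subset\bigcup_{r\ge1}\supp(H\Phi^r).
\]
\end{lemm}

\begin{proof}
Write $\Phi=\sum_{i\ge0}c_iz^{e^{(i)}}$, with $c_i\ne0$ and $\varphi(e^{(i)})$ increasing, so that $e^{(0)}=e$. Let $\Psi_i$ be the sum of the terms of index at least $i$. We claim that
\begin{equation}\label{Step}
\n\in\supp(H\Psi_{i+1}^r)\quad\Longrightarrow\quad\n+ke^{(i)}\in\supp(H\Psi_i^{r+k})\ \text{ for all large }k .
\end{equation}
Let $\beta_s$ be the coefficient of $z^{\n+(s-r)e^{(i)}}$ in $H\Psi_{i+1}^s$. The coefficient of $z^{\n+ke^{(i)}}$ in $H\Psi_i^{r+k}$ is
\[
c_i^k\sum_{s\ge0}\binom{r+k}{s}c_i^{r-s}\beta_s .
\]
We have $\beta_s=0$ for large $s$, since either $\Psi_{i+1}=0$ or $\varphi(e^{(i+1)})>\varphi(e^{(i)})$. So the sum is a polynomial in $k$. It is not the zero polynomial, because $\beta_r\ne0$ and the binomial coefficients have distinct degrees in $k$. This proves \eqref{Step}.

Choose $d$ and $R$ such that every element of $B$ can be written $\sum_{i\le d}b_ie^{(i)}$ with integers $\abs{b_i}\le R$. Start from $\n_0\in\supp(H\Psi_{d+1}^0)$ and apply \eqref{Step} for $i=d,d-1,\dots,0$, each time to finitely many pairs $(\n,r)$. We obtain integers $K_d,\dots,K_0>R$ such that
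\[
\n_0+\sum_{i\le d}k_ie^{(i)}\in\supp\bigl(H\Phi^{k_0+\dots+k_d}\bigr)
\]
whenever $\abs{k_i-K_i}\le R$ for $1\le i\le d$ and $k_0\ge K_0-R$. The vector $a=\n_0+\sum_{i\le d}K_ie^{(i)}$ has the required property.
\end{proof}

\end{document}
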